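\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}{\mathfrak{i}}
\newcommand{\M}{(\mathcal{M})}
\newcommand{\schur}{\mathfrak{s}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\average}[1]{\left\langle #1\right\rangle_{\mathrm{U}(N)}}

\title{Moments of derivatives of characteristic polynomials\\
from the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dehaye's formula, which expresses the joint moments of a
unitary characteristic polynomial and its derivative as a sum over partitions.
Starting from Weyl's integration formula, it needs only the ordinary binomial theorem
and the Vandermonde determinant. No symmetric functions, hypergeometric functions or
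Selberg integrals are involved. The Keating--Snaith formula, which normalizes the
moments, comes out as the term of the empty partition. The same computation applies to
non-integer powers of the modulus of the polynomial.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte de la formule de Dehaye, qui exprime les moments joints
d'un polyn\^ome caract\'eristique unitaire et de sa d\'eriv\'ee comme une somme sur les
partitions. Outre la formule d'int\'egration de Weyl, elle ne demande que la formule du
bin\^ome et le d\'eterminant de Vandermonde. La formule de Keating et Snaith correspond
\`a la partition vide, et le m\^eme calcul s'applique aux exposants non entiers.
\end{abstract}

\section{Introduction}

Let $U$ be a unitary matrix of size $N\ge1$ with eigenangles $\theta_1,\dots,\theta_N$,
let $\ii=\sqrt{-1}$, and put
\[
Z_U(\theta):=\prod_{j=1}^N\left(1-e^{\ii(\theta_j-\theta)}\right).
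\]
This note concerns the Haar averages
\[
\M_N(2k,r):=\average{|Z_U(0)|^{2k}\left(\frac{Z_U'(0)}{Z_U(0)}\right)^{r}}
\]
and their rescaled limits
\[
\M(2k,r):=\lim_{N\to\infty}\frac{\M_N(2k,r)}{N^{k^2+r}}.
\]
They enter the conjectures for the joint moments of the Riemann zeta function and its
derivative on the critical line \cite{KS,Hughes,DehayeJoint}.

We reprove the main theorem of Dehaye's note \cite[Theorem 2]{DehayeNote}. The notation
is his, and is recalled in Section~\ref{defSec}.

\begin{thm}\label{mainThm}
Let $k$ and $r$ be integers with $0\le r\le 2k$. Then
\begin{align}
\ii^r\,\frac{\M_N(2k,r)}{\M_N(2k,0)}
 &=\sum_{\mu\vdash r}\frac{r!}{h_\mu^2}\,
   \frac{(N\uparrow\mu)\,((-k)\uparrow\mu)}{(-2k)\uparrow\mu},\label{finite}\\
\ii^r\,\frac{\M(2k,r)}{\M(2k,0)}
 &=\sum_{\mu\vdash r}\frac{r!}{h_\mu^2}\,
   \frac{k\uparrow\mu}{(2k)\uparrow\mu}.\label{limit}
\end{align}
Moreover,
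\begin{align}
\M_N(2k,0)&=\frac{G(N+2k+1)\,G(N+1)}{G(N+k+1)^2}\,\frac{G(k+1)^2}{G(2k+1)},
   \label{KSfinite}\\
\M(2k,0)&=\frac{G(k+1)^2}{G(2k+1)},\label{KSlimit}
\end{align}
and \eqref{KSfinite} is also the value $\schur_{\langle N^k\rangle}(\{1\}^{2k})$ of a
Schur polynomial.
\end{thm}

The statements about $r=0$ are due to Keating and Snaith \cite{KS} and to Bump and
Gamburd \cite{BG}. They are quoted in \cite{DehayeNote}, and will be proved here along
with the rest.

We know of two earlier routes to the sum over partitions. Dehaye's own, which shortens
\cite{DehayeJoint}, uses the dual Cauchy identity and the orthogonality of characters to
reach derivatives of a rectangular Schur polynomial. These are computed with the
Generalized Binomial Theorem of Okounkov and Olshanski \cite{OO} and an evaluation of
shifted Schur functions. Snape \cite{Snape} has recently carried this point of view to
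higher derivatives. The second route, designed to cover more general exponents, passes
from Weyl's integration formula to the Fourier transform of the trace in the Cauchy
ensemble. Winn \cite{Winn} turns this transform into a Laguerre integral, and then into a
hypergeometric function of matrix argument. Forrester \cite{Forrester} reaches that
function from the Jacobi ensemble, by analytic continuation in the parameters and the
theory of Jack polynomials.

Our technique is to stay on the circle and to use the variables
$w_j=1-e^{-\ii\theta_j}$, in which $\ii Z_U'(0)/Z_U(0)=\sum_j 1/w_j$. The Weyl density is
the product of a Vandermonde determinant in the $w_j$ and one in the $\bar w_j$. We
multiply the first by $(\sum_j 1/w_j)^r$ and expand into monomials, and we integrate each
monomial against the second. Both steps produce the same Vandermonde determinant in the
exponents, and this accounts for the square of $h_\mu$ in the theorem.

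The individual devices are not new. Lemma~\ref{hookLemma} is the classical product
formula for hooks \cite[I.1, Example 1]{Macdonald}, and Lemma~\ref{expandLemma} is
Frobenius' computation of character degrees \cite[\S4.1]{FH}. Lemma~\ref{intLemma} is an
analogue on the circle of the Schur case of Kadell's integral \cite{Kadell}. The reduction
of such integrals to Vandermonde determinants can be found in \cite[\S3]{FK} and
\cite[Appendix A]{ST}, and elementary evaluations for $r=0$ in \cite{BW}. The variables
$w_j$ also occur, in stereographic coordinates, in \cite[\S4]{Winn}. What we add is the
observation that these devices prove the whole theorem directly.

Section~\ref{defSec} fixes notation, Section~\ref{vandSec} carries out the two steps just
described, and Section~\ref{proofSec} combines them. Section~\ref{realSec}, which is not
needed for Theorem~\ref{mainThm}, treats real $k$.

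\section{Definitions}\label{defSec}

We write $\mu\vdash r$ if $\mu=(\mu_1\ge\mu_2\ge\cdots\ge0)$ is a partition of $r$. We
identify $\mu$ with its set of boxes $(i,j)$, $1\le j\le\mu_i$, and write $\mu^t$ for its
transpose. The box $(i,j)$ has \emph{content} $j-i$ and \emph{hook length}
$h(i,j)=(\mu_i-j)+(\mu^t_j-i)+1$. Set
\[
h_\mu:=\prod_{(i,j)\in\mu}h(i,j),\qquad
x\uparrow\mu:=\prod_{(i,j)\in\mu}(x+j-i),\qquad
x\downarrow m:=x(x-1)\cdots(x-m+1).
\]
If $\mu\vdash r$ and $r\le2k$, every content is smaller than $2k$ in absolute value, so
the denominators in \eqref{finite} and \eqref{limit} do not vanish.

At positive integers, the Barnes function is $G(n+1)=\prod_{m=0}^{n-1}m!$. The partition
$\langle N^k\rangle$ has $k$ parts equal to $N$, and $\{1\}^{2k}$ stands for $2k$
arguments equal to $1$.

All determinants are $N\times N$, with row index $i$ and column index $j$. Let
$\Delta(x):=\prod_{i<j}(x_i-x_j)$. If $P_m$ is any monic polynomial of degree $m$, for
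$0\le m<N$, then column operations on the Vandermonde determinant give
\begin{equation}\label{vandermonde}
\det\big[P_{N-j}(x_i)\big]=\Delta(x),\qquad
\det\big[P_{j-1}(x_i)\big]=\Delta(-x).
\end{equation}
We write $\int$ for the integral over $[0,2\pi]^N$ against
$\ud\theta_1\cdots\ud\theta_N/(2\pi)^N$. Weyl's integration formula \cite{Weyl} states
that an integrable symmetric function $f$ of the eigenangles satisfies
\begin{equation}\label{weyl}
\average{f}=\frac1{N!}\int f\,\big|\Delta(e^{\ii\theta_1},\dots,e^{\ii\theta_N})\big|^2 .
\end{equation}

For a tuple $\ell=(\ell_1,\dots,\ell_N)$ of non-negative integers, put
$\ell!:=\prod_i\ell_i!$. The rule
\begin{equation}\label{shift}
\ell_i=\mu_i+N-i
\end{equation}
matches the partitions $\mu\vdash r$ having at most $N$ parts with the strictly
decreasing tuples $\ell$ of sum $r+\binom N2$.

\begin{lemma}\label{hookLemma}
If $\mu$ and $\ell$ are related by \eqref{shift}, then $\Delta(\ell)=\ell!/h_\mu$.
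\end{lemma}

\begin{proof}
Fix $i$. The $\mu_i$ hook lengths $h(i,j)$ are distinct elements of $\{1,\dots,\ell_i\}$,
and so are the $N-i$ differences $\ell_i-\ell_m$ with $m>i$. The two families are
disjoint, because
\[
h(i,j)-(\ell_i-\ell_m)=(\mu_m-j)+(\mu_j^t-m)+1
\]
is positive when $(m,j)\in\mu$ and negative otherwise. Together they have $\ell_i$
members, so their product is $\ell_i!$. Now multiply over $i$.
\end{proof}

\section{Vandermonde Determinants and the Binomial Theorem}\label{vandSec}

The first lemma is the expansion into monomials.

\begin{lemma}\label{expandLemma}
For non-zero $w_1,\dots,w_N$ and an integer $r\ge0$,
\[
\det\big[w_i^{j-1}\big]\left(\sum_{i=1}^N\frac1{w_i}\right)^{r}
 =r!\sum_{\ell}\frac{\Delta(\ell)}{\ell!}\prod_{i=1}^N w_i^{N-1-\ell_i},
\]
where $\ell$ runs over the $N$-tuples of non-negative integers with sum $r+\binom N2$.
\end{lemma}

\begin{proof}
For $1\le j\le N$, the exponential series can be written as
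\[
w^{j-1}e^{1/w}=\sum_{n\ge0}\frac{n\downarrow(N-j)}{n!}\,w^{N-1-n}.
\]
Since a determinant is linear in each row,
\[
\det\big[w_i^{j-1}\big]\exp\left(\sum_i\frac1{w_i}\right)
 =\det\big[w_i^{j-1}e^{1/w_i}\big]
 =\sum_{\ell_1,\dots,\ell_N\ge0}\frac{\det[\ell_i\downarrow(N-j)]}{\ell!}
   \prod_i w_i^{N-1-\ell_i}.
\]
The last determinant is $\Delta(\ell)$ by \eqref{vandermonde}. Compare the terms of total
degree $\binom N2-r$.
\end{proof}

The second lemma integrates one monomial.

\begin{lemma}\label{intLemma}
Let $w_i=1-e^{-\ii\theta_i}$. For integers $k\ge0$ and $\ell_1,\dots,\ell_N\le 2k+N-1$,
\[
\int\det\big[\bar w_i^{\,j-1}\big]\prod_{i=1}^N|w_i|^{2k}\,w_i^{N-1-\ell_i}
 =\Delta(\ell)\prod_{i=1}^N\frac{(2k+N-1-\ell_i)\downarrow k}{(k+i-1)!}.
\]
\end{lemma}

\begin{proof}
Put $n_i=2k+N-1-\ell_i\ge0$, and move the $i$th factor of the product into the $i$th row.
Since $\bar w_i=-e^{\ii\theta_i}w_i$, the $(i,j)$ entry becomes
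\[
w_i^{n_i-k}\,\bar w_i^{\,k+j-1}
 =\big(-e^{\ii\theta_i}\big)^{k+j-1}\big(1-e^{-\ii\theta_i}\big)^{n_i+j-1}.
\]
By the binomial theorem, its mean over $\theta_i$ is
\begin{equation}\label{entry}
\binom{n_i+j-1}{k+j-1}=\frac{n_i\downarrow k}{(k+j-1)!}\,P_{j-1}(n_i),
\qquad P_m(x):=(x+1)\cdots(x+m).
\end{equation}
(Both sides vanish if $n_i<k$.) Row $i$ depends on $\theta_i$ alone, so the integral is
the determinant of these means. Take $n_i\downarrow k$ out of row $i$ and $1/(k+j-1)!$
out of column $j$. By \eqref{vandermonde}, what remains is $\Delta(-n)=\Delta(\ell)$.
\end{proof}

\section{Proof of Theorem~\ref{mainThm}}\label{proofSec}

With $w_i=1-e^{-\ii\theta_i}$, we have
\[
|Z_U(0)|=\prod_i|w_i|,\qquad
\ii\,\frac{Z_U'(0)}{Z_U(0)}
 =\sum_i\frac{-e^{\ii\theta_i}}{1-e^{\ii\theta_i}}=\sum_i\frac1{w_i},
\]
and $|w_i-w_j|=|e^{\ii\theta_i}-e^{\ii\theta_j}|$. So \eqref{weyl} reads
\[
\ii^r\M_N(2k,r)=\frac1{N!}\int
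 \det\big[w_i^{j-1}\big]\left(\sum_i\frac1{w_i}\right)^{r}
 \det\big[\bar w_i^{\,j-1}\big]\prod_i|w_i|^{2k}.
\]
Expand the first two factors by Lemma~\ref{expandLemma}. Only tuples $\ell$ with distinct
entries contribute. Each is a rearrangement of a tuple \eqref{shift} with $\mu\vdash r$,
so its entries are at most $r+N-1\le2k+N-1$. Lemma~\ref{intLemma} therefore applies to
every term, and gives
\[
\ii^r\M_N(2k,r)=\frac{r!}{N!}\sum_{\ell}\frac{\Delta(\ell)^2}{\ell!}
 \prod_{i=1}^N\frac{(2k+N-1-\ell_i)\downarrow k}{(k+i-1)!}.
\]
The summand is symmetric in the $\ell_i$, so we may drop $1/N!$ and keep only the
decreasing tuples. By Lemma~\ref{hookLemma},
\begin{equation}\label{master}
\ii^r\M_N(2k,r)=\sum_{\substack{\mu\vdash r\\ \mu_{N+1}=0}}\frac{r!}{h_\mu^2}\,W(\mu),
\qquad
W(\mu):=\prod_{i=1}^N
 \frac{(N-i+\mu_i)!\;\big((2k+i-1-\mu_i)\downarrow k\big)}{(k+i-1)!}.
\end{equation}
For $r=0$ only the empty partition occurs, and
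\begin{equation}\label{empty}
\M_N(2k,0)=W(\emptyset)=\prod_{i=1}^N\frac{(N-i)!\,(2k+i-1)!}{(k+i-1)!^{\,2}},
\end{equation}
which is \eqref{KSfinite}.

Now build $\mu$ one box at a time. Adding a box of content $c$ changes only the factor of
$W$ belonging to its row. There, $(N+c-1)!$ becomes $(N+c)!$, while
$(2k-c)\downarrow k$ becomes
\begin{equation}\label{box}
(2k-c-1)\downarrow k=\frac{k-c}{2k-c}\,\big((2k-c)\downarrow k\big).
\end{equation}
Hence
\[
W(\mu)=W(\emptyset)\,\frac{(N\uparrow\mu)\,((-k)\uparrow\mu)}{(-2k)\uparrow\mu}.
\]
A partition with more than $N$ parts has a box of content $-N$, so that
$N\uparrow\mu=0$. Thus \eqref{master} is \eqref{finite}.

It remains to let $N\to\infty$. Since $G(n+k+1)/G(n+1)=\prod_{m=0}^{k-1}(n+m)!$, formula
\eqref{KSfinite} can be written as
\begin{equation}\label{poly}
\M_N(2k,0)=\prod_{m=0}^{k-1}\frac{(N+k+m)!}{(N+m)!}\,\frac{m!}{(k+m)!}
 =\prod_{1\le i\le k<j\le 2k}\frac{N+j-i}{j-i}.
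\end{equation}
This is a polynomial in $N$ of degree $k^2$ with leading coefficient
$G(k+1)^2/G(2k+1)$, which proves \eqref{KSlimit}. In \eqref{finite} we have
$(N\uparrow\mu)/N^r\to1$. Replacing $\mu$ by $\mu^t$, which preserves $h_\mu$ and negates
the contents, then gives \eqref{limit}.

Finally, the last product in \eqref{poly} is the case $\lambda=\langle N^k\rangle$,
$n=2k$ of the standard formula
$\schur_\lambda(\{1\}^n)=\prod_{1\le i<j\le n}(\lambda_i-\lambda_j+j-i)/(j-i)$
\cite[I.3, Example 1]{Macdonald}. This identifies it with the Schur polynomial in the
statement. \qed

\section{Non-Integer Exponents}\label{realSec}

The route through characters requires $k$ to be an integer. Extensions to other $k$ are
known (see \cite[\S2]{Winn}, \cite{Forrester} and \cite{AGS}), and the argument above
gives one as soon as the binomial coefficient is written with Gamma functions.

\begin{prop}
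Formulas \eqref{finite}--\eqref{KSlimit} hold for every integer $r\ge0$ and every real
$k>(r-1)/2$.
\end{prop}

\begin{proof}
Read $x!$ as $\Gamma(x+1)$, and $n\downarrow k$ as $\Gamma(n+1)/\Gamma(n-k+1)$. For
$w=1-e^{-\ii\theta}$, principal powers, and real $a,b$ with $a+b>-1$, Cauchy's beta
integral \cite[(5.12.5)]{DLMF} is
\[
\frac1{2\pi}\int_0^{2\pi}w^a\,\bar w^{\,b}\,\ud\theta
 =\frac{\Gamma(a+b+1)}{\Gamma(a+1)\,\Gamma(b+1)},
\]
and it converges absolutely. It shows that the mean of $w_i^{n_i-k}\bar w_i^{\,k+j-1}$ is
still the right side of \eqref{entry} whenever $n_i>-1$. In Section~\ref{proofSec} we have
$n_i\ge2k-r>-1$, so \eqref{master} and \eqref{empty} remain true. So does \eqref{box},
since $2k-c\ge2k-r+1>0$. This proves \eqref{finite} and, by $G(x+1)=\Gamma(x)G(x)$, also
\eqref{KSfinite}. The two limits follow as before, with \eqref{poly} replaced by the
standard asymptotic formula $G(N+2k+1)G(N+1)/G(N+k+1)^2\sim N^{k^2}$ (see \cite{KS}).
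\end{proof}

\end{document}
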